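# Which bilipschitz maps between complex curve germs extend to the ambient space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann and Pichon proved that outer bilipschitz equivalent germs of complex plane curves are ambient bilipschitz equivalent. We determine exactly when a *given* outer bilipschitz homeomorphism, with no regularity assumed, extends to a bilipschitz germ of $\mathbb C^2$. There are two obstructions: orientation and, when there are at least three tangent lines, unbounded relative spiralling. Both vanish for irreducible curves, and both disappear after adding one real dimension.

## 1. Introduction

Curve germs are reduced and carry the outer metric. An *ambient germ* of $\mathbb R^n$ is a germ of bilipschitz homeomorphism $(\mathbb R^n,0)\to(\mathbb R^n,0)$. A map between subsets *extends to* $\mathbb R^n$ if it is the restriction of an ambient germ.

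### Known results

Neumann and Pichon [NP, Theorem 1.1], completing work of Pham–Teissier [PT] and Fernandes [F], proved that three equivalence relations on plane curve germs coincide: outer bilipschitz, embedded topological, and ambient bilipschitz. The ambient map can be taken subanalytic [BFG]. Later work treats bi-Hölder maps [FSS, BR] and affine curves [Ta].

These results classify the curves. The ambient map of [NP] is built from Puiseux series and need not agree with the given outer map.

For extending a given map, the best general result I know is due to Birbrair, Fernandes and Jelonek [BFJ]. A *semialgebraic* bilipschitz map between semialgebraic germs of real dimension $k$ in $\mathbb R^n$ extends if $n\ge 2k+1$. For complex curves this means $n\ge5$. For arbitrary maps, their method places the two sets in complementary subspaces, which for general complex curves requires $n\ge8$. Neither statement applies to $\mathbb C^2$.

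### New results

Let $\varphi:(C,0)\to(C',0)$ be a bilipschitz homeomorphism of plane curve germs. Let $L_1,\dots,L_m$ be the distinct tangent lines of $C$, and let $C_j$ be the union of the branches tangent to $L_j$.

Two branches $B,\tilde B$ are tangent exactly when $\operatorname{dist}(p,\tilde B)=o(|p|)$ on $B$. So we can number the tangent lines $L_j'$ of $C'$ in such a way that $\varphi(C_j)=C'_j$. We attach two invariants to each $j$.

* The **sign** $\varepsilon_j=\pm1$ records whether $\varphi$ preserves the complex orientation of a branch of $C_j$.
* Take a real analytic arc in $C_j$ issuing from $0$, parametrized as $\gamma(s)$ with $|\gamma(s)|=e^s$. Take a complex linear form $\ell'$ that is nonzero on $L'_j$. The **rotation function** $\theta_j(s)$, for $s\ll0$, is a continuous argument of $\ell'(\varphi(\gamma(s)))$.

Proposition 3 shows that $\varepsilon_j$ is independent of the branch, and that $\theta_j$ is well defined up to a bounded function. A *node* is a union of two smooth transverse branches.

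**Theorem A.** *The map $\varphi$ extends to $\mathbb C^2$ if and only if both of the following hold:*

* **(O)** *$\varepsilon_1=\dots=\varepsilon_m$, or $C$ is a node;*
* **(R)** *$m\le2$, or all differences $\theta_i-\theta_j$ are bounded.*

**Theorem B.** *Every bilipschitz homeomorphism between plane curve germs extends to $\mathbb C^2\times\mathbb R$. For $N\ge3$, every bilipschitz homeomorphism between complex curve germs in $\mathbb C^N$ extends to $\mathbb C^N$.*

**Corollary C.**

1. *If $C$ has one tangent line, for instance if $C$ is irreducible, then every $\varphi$ extends to $\mathbb C^2$. The same holds for nodes. Every other plane curve germ has a bilipschitz self-map that does not extend to $\mathbb C^2$.*
2. *Every orientation-preserving subanalytic $\varphi$ extends to $\mathbb C^2$. The extension is not claimed to be subanalytic.*
3. *Let $\Lambda$ be the space of real Lipschitz functions on $(-\infty,0]$ modulo bounded ones. Consider the group of bilipschitz self-maps of $C$ preserving each oriented branch. Its quotient by the subgroup of maps that extend to $\mathbb C^2$ is trivial if $m\le2$, and is isomorphic to $\Lambda^{m-1}$ if $m\ge3$.*

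**Example.** On $xy(x-y)=0$, let $\varphi(x,0)=(xe^{i\log|x|},0)$, and let $\varphi$ be the identity on the other two lines. Choose a smooth real function $\chi$ on $\mathbb{CP}^1$ equal to $1$ at the first line and $0$ at the others. Then $p\mapsto e^{i\chi([p])\log|p|}p$ is an extension of $\varphi$ that is bi-$\alpha$-Hölder for every $\alpha<1$. By Theorem A, no extension to $\mathbb C^2$ is bilipschitz.

We do not use [NP, Theorem 1.1]. Its implication "outer equivalent $\Rightarrow$ ambient equivalent" is recovered in §7.

### Tools and sources

Besides classical surface topology, we use three results.

* **Kirszbraun's theorem.** A Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant.
* **Tukia's theorem** ([Tu]; see also [DP, Theorem B]). A $K$-bilipschitz embedding of the boundary of a square in $\mathbb R^2$ extends to a $K'$-bilipschitz embedding of the square, where $K'$ depends only on $K$.
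* **Teissier's theorem** ([Te]; see also [NP, Theorem 5.1]). A generic linear projection $\mathbb C^N\to\mathbb C^2$ is bilipschitz on a given curve germ. This is used only for the second part of Theorem B.

The contact exponents, tubes and deformations of Puiseux coefficients come from [PT, F, NP]. Section 5 follows the familiar scheme of fragmentation and Alexander's trick; compare Sullivan's Lipschitz deformation theory, as developed in [TV].

## 2. Sheets and lifts

Choose coordinates in which the $y$-axis is not tangent to the curves, and write $x=e^w$. All functions of $w$ are considered on half-planes $\operatorname{Re}w\ll0$, which we shrink freely. All estimates are uniform in $\operatorname{Im}w$. Put
$$\rho_q(w)=|e^w|^{q-1},\qquad \rho_\infty=0 .$$

The Puiseux roots of $C$, or *sheets*, are functions $y_a(w)=\sum_{q\ge1}c_{a,q}e^{qw}$ indexed by a finite set $A$. Put $P_a(w)=(e^w,y_a(w))$. The monodromy $\sigma:A\to A$ is defined by
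$$P_a(w+2\pi i)=P_{\sigma a}(w).$$
Its orbits correspond to the branches, and the length of an orbit is the multiplicity of the branch. Each $P_a$ is a universal covering of a punctured branch.

Define the *contact* $q(a,b)$ by $|y_a-y_b|\asymp|x|^{q(a,b)}$, with $q(a,a)=\infty$. It is $\sigma$-invariant and satisfies $q(a,c)\ge\min(q(a,b),q(b,c))$. The sets $A_j$ of sheets of $C_j$ are the classes of the relation $q(a,b)>1$. Primes denote the same objects for $C'$.

The derivatives $dy_a/dx$ are bounded, and sectors of angle at most $\pi$ are convex. Hence
$$|P_a(w)-P_b(w')|\asymp|e^w-e^{w'}|+|e^w|^{q(a,b)}\qquad\text{if }|\operatorname{Im}(w-w')|\le\pi. \tag{1}$$
Any two points of $C\setminus\{0\}$ can be written in this way. Also,
$$|p-p'|\asymp|p|+|p'|\qquad\text{for }p\in C_i,\ p'\in C_j,\ i\ne j. \tag{2}$$

**Lemma 1.** *Let $F,G:(C,0)\to(\mathbb R^n,0)$ satisfy $|F(p)-F(p')|\ge c|p-p'|$ and $\operatorname{Lip}(G-F)<c$. Then $G\circ F^{-1}$ extends to $\mathbb R^n$.*

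*Proof.* By Kirszbraun's theorem, $(G-F)\circ F^{-1}$ is the restriction of a map $v:\mathbb R^n\to\mathbb R^n$ with $\operatorname{Lip}v<1$. Take $\mathrm{id}+v$. ∎

A *system* is a family $u=(u_a)_{a\in A}$ of locally Lipschitz complex functions such that $u_a(w+2\pi i)=u_{\sigma a}(w)$ and, for some $K$,
$$|u_a|\le K|x|,\qquad |D_wu_a|\le K|x|\ \text{ a.e.},\qquad |u_a-u_b|\le K|x|^{q(a,b)}.$$
Let $\|u\|$ be the least such $K$. By (1), $u$ defines a function on $C$ with Lipschitz constant $O(\|u\|)$.

**Lemma 2.**

(a) *Let $u^t$, $0\le t\le1$, be systems on a common half-plane. Suppose that $\|u^t-u^{t'}\|\le K|t-t'|$ and $|u^t_a-u^t_b|\ge c|x|^{q(a,b)}$ with $c>0$. Then the map $(e^w,u^0_a(w))\mapsto(e^w,u^1_a(w))$ extends to $\mathbb C^2$.*

(b) *Let $\tau:A\to A'$ be a contact-preserving bijection with $\tau\sigma=\sigma'\tau$. Then $\tau_*:P_a(w)\mapsto P'_{\tau a}(w)$ extends to $\mathbb C^2$.*

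*Proof.* (a) The proof of (1) applies to $(e^w,u^t_a(w))$, uniformly in $t$. So the maps $P_a(w)\mapsto(e^w,u_a^t(w))$ are uniformly bilipschitz embeddings of $C$. Subdivide $[0,1]$ finely and apply Lemma 1 at each step.

(b) Consider $u_a=(1-\lambda)y_a+\lambda y'_{\tau a}$ with $\lambda\in\mathbb C$. For $a\neq b$, the coefficient of $e^{q(a,b)w}$ in $u_a-u_b$ vanishes for at most one $\lambda$, which is neither $0$ nor $1$. Apply (a) along a smooth path from $0$ to $1$ avoiding these finitely many values. ∎

Let $\mathcal B$ be the set of germs, at $\operatorname{Re}w=-\infty$, of bilipschitz embeddings $f$ of a left half-plane in $\mathbb C$ with $\operatorname{Re}f(w)-\operatorname{Re}w$ bounded. By invariance of domain and connectedness, the image of such an $f$ contains a left half-plane. Thus $\mathcal B$ is a group.

**Proposition 3.** *Let $\varphi:C\to C'$ be a bilipschitz homeomorphism. There are a contact-preserving bijection $\tau:A\to A'$, germs $f_a\in\mathcal B$ and signs $\varepsilon_j$ such that $\varphi\circ P_a=P'_{\tau a}\circ f_a$ and, for $a,b\in A_j$,*
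$$f_a-f_b=O(\rho_{q(a,b)}),\qquad f_a(w+2\pi i)=f_{\sigma a}(w)+2\pi i\varepsilon_j,\qquad \tau\sigma a=(\sigma')^{\varepsilon_j}\tau a. \tag{3}$$
*On each branch of $C_j$, the map $\varphi$ has orientation sign $\varepsilon_j$. Moreover $\theta_j(s)=\operatorname{Im}f_a(s)+O(1)$ for $a\in A_j$.*

*Proof.* Lift $\varphi$ to the universal covers of the punctured branches. This gives indices $\tau a$ and maps $f_a$. Since $|P_a|\asymp|dP_a/dw|\asymp|x|$, and likewise for $C'$, we have $f_a\in\mathcal B$. We are free to add an element of $2\pi i\mathbb Z$ to $f_a$, changing $\tau a$ accordingly.

Let $a\ne b$ be in $A_j$, and put $q=q(a,b)>1$. Then $|e^{f_a}-e^{f_b}|=O(|x|^q)$, so $f_a-f_b$ is within $O(\rho_q)$ of a fixed element of $2\pi i\mathbb Z$. Normalize the lifts so that these elements are zero. This gives the first formula in (3), and also $f_a^{-1}-f_b^{-1}=O(\rho_q)$.

Put $q'=q'(\tau a,\tau b)$. Applying (1) to the images of $P_a(w)$ and $P_b(w)$ gives $q'\ge q$. Applying it to the preimages of $P'_{\tau a}(w)$ and $P'_{\tau b}(w)$ gives $q\ge q'$. So $\tau:A_j\to A'_j$ preserves contact and is injective. The same argument for $\varphi^{-1}$ shows that $|A_j|=|A'_j|$, so $\tau$ is bijective. In particular, corresponding branches have equal multiplicities.

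The identity $P_a(w+2\pi i)=P_{\sigma a}(w)$ gives integers $k_a$ with
$$f_a(w+2\pi i)=f_{\sigma a}(w)+2\pi ik_a,\qquad \tau\sigma a=(\sigma')^{k_a}\tau a.$$
By the first formula in (3), $k_a$ is a constant $k$ on $A_j$. On a branch of multiplicity $n$ we get $f_a(w+2\pi in)=f_a(w)+2\pi ink$. So $k$ is the degree of the homeomorphism between the punctured branches, which is its orientation sign.

Finally, an analytic arc with $|\gamma(s)|=e^s$ lifts to a path $w=s+O(1)$, and $\ell'/x$ has a nonzero limit along $C'_j$. Since $f_a$ is Lipschitz, the formula for $\theta_j$ follows. ∎

Thus rotation functions have Lipschitz representatives, which we extend to Lipschitz functions on $\mathbb R$. By periodicity and the Lipschitz bound,
$$\operatorname{Im}f_a(w)=\varepsilon_j\operatorname{Im}w+\theta_j(\operatorname{Re}w)+O(1). \tag{4}$$
So rotation functions add, modulo bounded functions, under composition of orientation-preserving maps. Composing $\varphi$ with complex conjugation of $\mathbb C^2$ replaces $C'$ by another complex curve and negates every $\varepsilon_j$ and $\theta_j$.

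## 3. Necessity of (O) and (R)

Suppose that an ambient germ $\Phi$ of $\mathbb C^2$ extends $\varphi$. There is nothing to prove if $m=1$.

Let $\ell_k,\ell'_k$ be unit linear forms with kernels $L_k,L_k'$. For small $\delta>0$, put
$$W_k=\{p:\ 0<|p|<r_0,\ |\ell_k(p)|\ge\delta|p|\}.$$
This is a punctured cone over a solid torus, and $\ell_k:W_k\to\mathbb C^*$ is a homotopy equivalence. Near $0$, it contains $C_j\setminus\{0\}$ for every $j\ne k$.

We have $|\ell_k(p)|=\operatorname{dist}(p,C_k)+o(|p|)$, and similarly for $C'_k$. Hence, for $r_0$ small depending on $\delta$,
$$|\ell'_k(\Phi(p))|\asymp|p|\quad\text{on }W_k. \tag{5}$$
So there is an integer $d_k$ such that, on every loop in $W_k$, the winding number of $\ell_k'\circ\Phi$ is $d_k$ times that of $\ell_k$. It does not depend on $\delta$. Evaluate on the link of a branch of $C_j$. Since corresponding branches have equal multiplicities, we get
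$$d_k=\varepsilon_j\qquad(j\ne k). \tag{6}$$

**The case $m\ge3$.** Given $i,j$, choose $k\notin\{i,j\}$. Then (6) gives $\varepsilon_i=\varepsilon_j$, which proves (O).

After conjugation we may assume that all signs are $+1$. Then $d_k=1$, so $(\ell'_k\circ\Phi)/\ell_k$ has a continuous argument $\omega$ on $W_k$. By (5), $\omega$ is locally Lipschitz with constant $O(1/|p|)$. The set $W_k\cap\{|p|=r\}$ is connected and has intrinsic diameter $O(r)$. So the oscillation of $\omega$ on this set is bounded independently of $r$.

Along analytic arcs in $C_i$ and $C_j$, the function $\omega$ equals $\theta_i+O(1)$ and $\theta_j+O(1)$ respectively. This proves (R).

**The case $m=2$, with $C$ not a node.** We may assume that $A_1$ contains sheets $a\ne b$, that $\varepsilon_1=1$, and that $L_1=L'_1=\{y=0\}$. By (6), it suffices to prove $d_1=1$.

Put $q=q(a,b)>1$, and let $r$ be the order of $\sigma$. Fix a small $\eta>0$, and then take $s\ll0$. Consider the loops
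$$\Gamma_\lambda(w)=\big(e^w,\ y_a(w)+\lambda(y_b(w)-y_a(w))\big),\qquad w\in s+i[0,2\pi r],$$
for $1\le\lambda\le\lambda_1:=\eta e^{(1-q)s}$.

Since $|\Gamma_\lambda-P_a|=O(\eta e^s)$, there is a unique $w'=f_a(w)+O(\eta)$ with $e^{w'}=x(\Phi(\Gamma_\lambda(w)))$. The functions
$$E_\lambda(w)=y(\Phi(\Gamma_\lambda(w)))-y'_{\tau a}(w')$$
form a continuous family of closed loops in $\mathbb C$.

These loops avoid $0$. Otherwise $\Gamma_\lambda(w)=P_a(w'')$ with $w''=f_a^{-1}(w')=w+O(\eta)$. Comparing first coordinates gives $w''=w$, and then $y_a(w)=y_b(w)$, which is false.

For $\lambda=1$ we have $w'=f_b(w)$. So $E_1=(y'_{\tau b}-y'_{\tau a})\circ f_b$ has winding number $qr$.

For $\lambda=\lambda_1$ we have $|y\circ\Gamma_\lambda|\asymp\eta e^s$, and $y\circ\Gamma_\lambda$ has winding number $qr$. The loop lies in $W_1$ for a value of $\delta$ independent of $s$. By (5), the term $y'_{\tau a}(w')=o(e^s)$ does not affect the winding number of $E_{\lambda_1}$, which is therefore $d_1qr$. Hence $d_1=1$. ∎

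## 4. Ambient spirals

We repeatedly use the following fact. A homeomorphism germ of $(\mathbb R^n,0)$ is bilipschitz if it and its inverse are locally Lipschitz away from $0$ with a uniform constant.

**Lemma 4.** *Fix $j$. Let $U:\mathbb R\times[0,1]\to SO(4)$ be Lipschitz, with $U(s,1)=I$ and $U(s,0)L_j=L_j$. There is an ambient germ of $\mathbb C^2\times\mathbb R$ whose restriction to $\mathbb C^2$ is $p\mapsto U(\log|p|,0)p$ on a conical neighbourhood of $L_j$, and is the identity on conical neighbourhoods of the other $L_i$.*

*Proof.* For small $\delta>0$, define
$$G(p,t)=\big(p,\ t+\max\{0,\ \delta^{-1}\operatorname{dist}(p,L_j)-|p|\}\big),$$
$$M(p,t)=\big(U(\log|p|,\min\{1,|t|/|p|\})\,p,\ t\big).$$
The shear $G$ is bilipschitz. The map $M$ is the identity where $|t|\ge|p|$. Elsewhere, both arguments of $U$ have gradient $O(1/|p|)$, so $M$ is Lipschitz. Its inverse is given by the same formula with $U^{-1}$.

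On $\mathbb C^2$, the map $G^{-1}MG$ equals $U(\log|p|,0)p$ where $\operatorname{dist}(p,L_j)\le\delta|p|$. It is the identity where $\operatorname{dist}(p,L_j)\ge2\delta|p|$. ∎

**Proposition 5.** *Let $\theta_1,\dots,\theta_m:\mathbb R\to\mathbb R$ be Lipschitz. There is a bilipschitz self-map $S$ of $C$ that preserves each oriented branch, has rotation functions $\theta_j$, and extends to $\mathbb C^2\times\mathbb R$. If $m\le2$ or all $\theta_j$ are equal, $S$ can be chosen to extend to $\mathbb C^2$.*

*Proof.* **Step 1: rotating the tangent lines.** We find an ambient germ $R$ with the following property. For each $j$, there are linear coordinates with $L_j=\{y=0\}$ and a Lipschitz function $\beta_j$ such that
$$R(x,y)=(e^{i\theta_j(s)}x,\ e^{i\beta_j(s)}y),\qquad s=\log|x|, \tag{7}$$
on a conical neighbourhood of $L_j$ in $\mathbb C^2$.

In the coordinates of §2, write $L_j=\{y=c_jx\}$. Put $\nu(x,y)=\max(|x|,|y|/K)$ with $K>\max|c_j|$. There are three cases.

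* If all $\theta_j$ equal $\theta$, take $R(p)=e^{i\theta(\log\nu(p))}p$ and use the coordinates $(x,y-c_jx)$.
* If $m=2$, choose coordinates $(z_1,z_2)$ whose axes are $L_1,L_2$. Take $R=(e^{i\theta_1(s)}z_1,e^{i\theta_2(s)}z_2)$ with $s=\log\max(|z_1|,|z_2|)$.
* In general, work in $\mathbb C^2\times\mathbb R$. The loop $\vartheta\mapsto e^{i\vartheta}I$ lies in the group $S^3\subset SO(4)$ of unit quaternions, so it has a smooth null-homotopy $V(\vartheta,\lambda)$. Lemma 4 with $U(s,\lambda)=V(\theta_j(s),\lambda)$ gives a germ $R_j$. Take $R=\kappa^{-1}R_1\cdots R_m\kappa$, where $\kappa$ is the bilipschitz map $(p,t)\mapsto(\nu(p)p/|p|,t)$. Use the coordinates $(x,y-c_jx)$.

In the first two cases, the angles have gradient $O(1/|p|)$ and the inverse is obtained by negating them. So $R$ is bilipschitz.

**Step 2: twisting around the sheets.** Fix $j$, use the coordinates of (7) to describe the sheets of $C_j$, and drop the index $j$.

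Choose $1=p_0<p_1<\dots<p_k$, with $k\ge1$, such that $p_k$ is at least every finite contact in $C_j$. Require also that the list contains every exponent $\le p_k$ occurring in a sheet of $C_j$. Write
$$y_a=\sum_{l=1}^kc_{a,p_l}e^{p_lw}+r_a,\qquad z_{a,l}=\sum_{1\le h<l}c_{a,p_h}e^{p_hw}.$$
Put $\alpha_1=p_1\theta-\beta$, and $\alpha_l=(p_l-p_{l-1})\theta$ for $l\ge2$. For small $\delta>0$, choose smooth functions $\chi_l$ equal to $0$ on $(-\infty,p_{l-1}+\delta]$ and to $1$ on $[p_l-\delta,\infty)$.

Define a map $D_l$ preserving $x$ as follows. On the disc $|y-z|\le|x|^{p_{l-1}+\delta}$ around each centre $z=z_{a,l}(w)$, it acts by
$$y\mapsto z+e^{i\omega}(y-z),\qquad \omega=\alpha_l(s)\,\chi_l\!\left(\frac{\log|y-z|}{s}\right).$$
Elsewhere it is the identity. Distinct centres are at distance $\gtrsim|x|^{p_{l-1}}$, so the discs are disjoint. The set of centres depends only on $x$, so $D_l$ is well defined.

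We have $|\alpha_l(s)|=O(|s|)$, $|\alpha_l'|=O(1)$ and $|dz/dx|=O(1)$. Therefore
$$|\nabla\omega|=O\big(|x|^{-1}+|y-z|^{-1}\big).$$
As $|y-z|\le|x|$, the map $D_l$ has bounded derivative. So does its inverse, obtained by negating $\alpha_l$. Thus $D_l$ is an ambient germ, supported where $|y|=o(|x|)$.

Apply $D_k$ first, then $D_{k-1},\dots,D_1$, and finally $R$. When $D_l$ is applied, the image of $P_a(w)$ is within $O(|x|^{p_l})$ of $z_{a,l}$, so it is rotated through the full angle $\alpha_l$. Since $\alpha_1+\dots+\alpha_l=p_l\theta-\beta$, we obtain, with $\theta=\theta(\operatorname{Re}w)$,
$$RD_1\cdots D_k(P_a(w))=P_a(w+i\theta)+\big(0,\ e^{ip_k\theta}r_a(w)-r_a(w+i\theta)\big).$$

The error term and its $w$-derivative are $O(|x|^p)$ for some $p>p_k$. It is therefore a system whose norm tends to $0$ as the half-plane shrinks.

Perform the twists for all $j$; their supports meet only at $0$. In $\mathbb C^2\times\mathbb R$, take their product with the identity. Define $S(P_a(w))=P_a(w+i\theta_j(\operatorname{Re}w))$ on $C_j$. By (2), $S$ differs from the restriction of a fixed ambient germ by a map whose Lipschitz constant tends to $0$ near the origin. By Lemma 1, $S$ extends. ∎

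## 5. Bilipschitz isotopies of the plane

Let $T(w)=w+2\pi in$ for an integer $n\ge1$. The aim of this section is to interpolate between arbitrary bilipschitz maps with control on the speed.

**Lemma 6 (gluing).** *Consider a square grid of mesh $\lambda$ in $\mathbb C$ and a set $V$ of its vertices. Let $h$ be a bilipschitz embedding, defined on the union of the closed squares having a vertex in $V$, with $|h-\mathrm{id}|\le\lambda/100$. There is a bilipschitz homeomorphism $g$ of $\mathbb C$ with $|g-\mathrm{id}|\le2\lambda$ such that:*

1. *$g=h$ on each square with all its vertices in $V$;*
2. *$g=\mathrm{id}$ on each square with no vertex in $V$, and on each square on which $h=\mathrm{id}$.*

*If $T$ preserves the grid and $V$, and commutes with $h$, then $g$ can be chosen to commute with $T$.*

*Proof.* Rescale so that $\lambda=1$, and put $\epsilon=1/100$. On edges with both ends in $V$, put $g=h$. On edges with no end in $V$, put $g=\mathrm{id}$.

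Identify any other edge with $[0,1]\subset\mathbb C$, where $0\in V$. Choose $s\in[0,1/3]$ minimizing $|h(s)-2/3|$. Then $s\ge1/3-2\epsilon$. Let $g$ be $h$ on $[0,s]$, affine on $[s,2/3]$, and the identity on $[2/3,1]$. Then $|g-\mathrm{id}|\le\epsilon$ on the edge, and $g-\mathrm{id}$ is $3\epsilon$-Lipschitz on $[s,1]$. If $h$ is the identity on the edge, so is $g$.

Let $0\le u\le s\le v\le2/3$. The point $h(s)$ is also a nearest point of $h([0,1/3])$ to $g(v)$. So $|g(v)-g(s)|\le|g(v)-g(u)|$, and hence
$$|g(u)-g(s)|+|g(s)-g(v)|\le3|g(u)-g(v)|.$$
Thus $g$ is uniformly bilipschitz on $[0,2/3]$, as well as on $[s,1]$.

Within distance $1/10$ of any vertex, $g$ equals $h$ on all four edges or equals the identity on all four. Pairs of points at distance at least $1/10$ are controlled by $|g-\mathrm{id}|\le\epsilon$. So $g$ is bilipschitz on the whole 1-skeleton.

Extend $g$ over each square by $h$ or the identity where (1) or (2) requires it, and by Tukia's theorem otherwise. The image of a square $Q$ lies in the convex hull of $g(\partial Q)$, so $|g-\mathrm{id}|\le2$. Hence $g$ is proper, of degree one, and surjective.

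Each $g|_Q$ preserves orientation, because $g(\partial Q)$ winds once around the centre of $Q$. Counting degrees, each point outside the image of the skeleton has exactly one preimage. The image of the skeleton is a null set. So the open sets $g(\operatorname{int}Q)$ are pairwise disjoint, and each is disjoint from the closures of the others. Therefore $g$ is a homeomorphism.

Both $g$ and $g^{-1}$ are uniformly Lipschitz on the members of a locally finite closed cover of $\mathbb C$, so both are Lipschitz. All choices can be made $T$-periodically. ∎

Let $\mathcal I$ be the set of maps $h_1$ obtained from families $(h_t)_{0\le t\le1}$ of uniformly bilipschitz homeomorphisms of $\mathbb C$ with
$$h_0=\mathrm{id},\qquad \sup|h_t-h_{t'}|=O(|t-t'|).$$
Define $\mathcal I_T$ in the same way, requiring all $h_t$ to commute with $T$. Products and inverses of such families are again such families. So $\mathcal I$ and $\mathcal I_T$ are groups.

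**Lemma 7.** *Let $h$ be a bilipschitz homeomorphism of $\mathbb C$. If $h-\mathrm{id}$ is bounded, then $h\in\mathcal I$. If $h$ commutes with $T$ and $|h-\mathrm{id}|\le\epsilon_0:=2\pi\cdot10^{-6}$, then $h\in\mathcal I_T$.*

*Proof.* Choose $\Delta$ with $|h-\mathrm{id}|\le10^{-6}\Delta$, taking $\Delta=2\pi$ in the periodic case.

Apply Lemma 6 with mesh $10^{-4}\Delta$, taking for $V$ the vertices within $\Delta/4$ of the lines $\operatorname{Re}w\in\Delta\mathbb Z$. In the factorization $h=g\circ(g^{-1}h)$, each factor moves points by at most $3\cdot10^{-4}\Delta$. Each is the identity within $\Delta/5$ of a family of vertical lines with spacing $\Delta$.

Factor each of these again in the same way, using horizontal lines and mesh $\Delta/25$. By part (2) of Lemma 6, the new factors still fix the vertical lines. So $h$ is a product of four bilipschitz maps, each fixing a grid of mesh $\Delta$ pointwise. Each moves points by less than $\Delta/2$, and so preserves every square of its grid.

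Let $k$ be such a factor, with bilipschitz constant $K$. Restrict it to one square $Q$, take the centre of $Q$ as origin, and extend by the identity. Put $k_t(z)=t\,k(z/t)$ and $k_0=\mathrm{id}$. These maps are $K$-bilipschitz and supported in $tQ$. For $0<t'<t$ and $z\in tQ$,
$$|k_t(z)-k_{t'}(z)|\le(t-t')\big(|k(z/t)|+K|z|/t\big)\le(1+K)\Delta(t-t').$$
The case $t'=0$ follows by continuity. Doing this in all squares at once gives the required isotopy, which is periodic in the periodic case. ∎

For $q>1$ we will use the coordinate
$$\xi=\exp\big(-(q-1)\operatorname{Re}w+i\operatorname{Im}w/n\big). \tag{8}$$
It identifies $\mathbb C/T$ with $\mathbb C^*$, and $|d\xi|\asymp|dw|/\rho_q$. Under (8), germs $h\in\mathcal B$ commuting with $T$ and satisfying $h-\mathrm{id}=O(\rho_q)$ correspond to bilipschitz germs at $\xi=\infty$ with bounded displacement. In the reverse direction one takes the lift close to the identity.

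Indeed, $\rho_q\circ h\asymp\rho_q$, so the derivative bounds for a map and its inverse transfer. These bounds suffice because half-planes and exteriors of discs are quasiconvex.

**Proposition 8.** *Let $q\ge1$. Let $h\in\mathcal B$ commute with $T$ and satisfy $h-\mathrm{id}=O(\rho_q)$. There are uniformly bilipschitz $h_t\in\mathcal B$, defined on a common half-plane and commuting with $T$, such that $h_0=\mathrm{id}$, $h_1=h$ and*
$$|h_t^{\pm1}-h_{t'}^{\pm1}|=O(|t-t'|\rho_q).$$

*Proof.* **The case $q>1$.** Pass to the coordinate (8). Apply Lemma 6 with a large mesh, taking for $V$ all vertices outside a large disc. This represents the germ by a global bilipschitz homeomorphism with bounded displacement. Apply Lemma 7 and transfer the isotopy back.

**The case $q=1$.** We show that $h$ is the germ of an element of $\mathcal I_T$. In this part all maps commute with $T$, and strips are vertical and of finite width.

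Let $h$ be $K$-bilipschitz with $|h-\mathrm{id}|\le M$. Bounded displacement implies that $h$ preserves orientation. We use two classical facts about the cylinder $\mathbb C/T$ (see [FM, Chapters 1–2]).

* **(i)** An orientation-preserving embedding of $\{|\operatorname{Re}w|\le2\}$ with displacement at most $M$ agrees on $\{|\operatorname{Re}w|\le1\}$ with a homeomorphism of $\mathbb C$ supported in $\{|\operatorname{Re}w|\le M+2\}$. To see this, extend over the two complementary annuli by the Schoenflies theorem. Then correct by Dehn twists so that the lift is the identity on both sides.
* **(ii)** A homeomorphism supported in a closed substrip of an open strip is a uniform limit of diffeomorphisms with the same property. Each of these is smoothly isotopic to the identity with support in the strip. Its mapping class on the annulus is trivial because its lift is the identity on both sides.

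Suppose that we place, in disjoint strips, translates of *finitely many* diffeomorphisms as in (ii). The resulting map lies in $\mathcal I_T$.

Consider the lines $X_j=\{\operatorname{Re}w=-j(2M+10)\}$ for large $j$. Restrict $h$ to the 2-neighbourhood of each $X_j$, and conjugate by a translation to a fixed strip. By Arzelà–Ascoli, these maps form a precompact family. Given $\eta>0$, choose a finite $\eta/2$-net in the family and apply (i) and (ii) to its members. We obtain $u\in\mathcal I_T$ with $|u-h|\le\eta$ on the 1-neighbourhoods of the $X_j$.

Take $\lambda=2\pi\cdot10^{-7}$ and $\eta=\lambda/(100K)$. Then $|h^{-1}u-\mathrm{id}|\le\lambda/100$ on these neighbourhoods. Apply Lemma 6, taking for $V$ the vertices within $1/2$ of the lines. It gives a map $g$ equal to $h^{-1}u$ within $1/4$ of the lines. Since $2\lambda\le\epsilon_0$, Lemma 7 gives $g\in\mathcal I_T$.

The map $k=u^{-1}hg$ is the identity within $1/4$ of the lines, so it preserves the strips between them. Redefine it as the identity to the right of one distant line. It becomes a global bilipschitz homeomorphism with the same germ.

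The restrictions of $k$ to the strips again form a precompact family up to translation. A finite net and (ii) give $v\in\mathcal I_T$ so close to $k$ that $|k^{-1}v-\mathrm{id}|\le\epsilon_0$. By Lemma 7, $k^{-1}v\in\mathcal I_T$, so $k\in\mathcal I_T$. Finally, $h$ is the germ of $ukg^{-1}$. ∎

**Lemma 9 (making a map periodic).** *Let $f\in\mathcal B$ commute with a positive power of $T$. Suppose that $TfT^{-1}-f=O(\rho_q)$, where $1<q\le\infty$. Then some $g\in\mathcal B$ commutes with $T$ and satisfies $g-f=O(\rho_q)$.*

*Proof.* If $q=\infty$, take $g=f$. Otherwise, let $f$ commute with $T^r$, where $r\ge2$. Then $u=f^{-1}TfT^{-1}$ commutes with $T^r$, and $u-\mathrm{id}=O(\rho_q)$.

Use (8) with $nr$ in place of $n$. The strips
$$H_0=\{|\operatorname{Im}w|\le1\},\qquad H_1=T(H_0)$$
become disjoint closed sectors of $\mathbb C^*$. Apply Lemma 6 with a large mesh, taking for $V$ the vertices of the distant squares meeting the second sector. We get $v\in\mathcal B$ with $v-\mathrm{id}=O(\rho_q)$, such that $v=\mathrm{id}$ on $H_0$ and $v=u$ on $H_1$.

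Thus $fv=f$ on $H_0$ and $fv=TfT^{-1}$ on $H_1$. The formulas
$$g=T^k(fv)T^{-k}\quad\text{on }\{2\pi nk-1\le\operatorname{Im}w\le2\pi n(k+1)+1\},\qquad k\in\mathbb Z,$$
therefore agree on overlaps. They define a map commuting with $T$.

There are at most $r$ distinct maps $T^kfT^{-k}$, each within $O(\rho_q)$ of $f$. So $g-f=O(\rho_q)$. For pairs of points at distance at most $1$, the bilipschitz bounds for $g$ follow from those for $fv$. For other pairs, they follow from those for $f$, since $g-f=o(1)$. ∎

## 6. Maps with bounded rotation

Let $\mathcal G$ be the set of families $f=(f_a)\in\mathcal B^A$ such that, for all $a,b$,
$$f_a-\mathrm{id}=O(1),\qquad f_a-f_b=O(\rho_{q(a,b)}),\qquad f_a(w+2\pi i)=f_{\sigma a}(w)+2\pi i.$$
It is a group under componentwise composition. It acts on the germ $C$ by $f_*(P_a(w))=P_a(f_a(w))$.

**Proposition 10.** *For every $f\in\mathcal G$, the map $f_*$ extends to $\mathbb C^2$.*

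*Proof.* List $1$ and all the contacts as $1=q_0<q_1<\dots<q_{k+1}=\infty$. Consider the subgroups
$$\mathcal G_l=\{f\in\mathcal G:\ f_a-\mathrm{id}=O(\rho_{q_l})\text{ for all }a\}.$$
Then $\mathcal G_0=\mathcal G$, and $\mathcal G_{k+1}$ is trivial. So it suffices, given $f\in\mathcal G_l$ with $l\le k$, to find $g\in\mathcal G_l$ such that $g_*$ extends and $g^{-1}f\in\mathcal G_{l+1}$.

Write $q=q_l$ and $q^+=q_{l+1}$. Call the classes of the relation $q(a,b)\ge q^+$ *clusters*. Sheets in different clusters have contact at most $q$.

**Step 1: one map for each cluster.** Choose a cluster $\alpha$ in each $\sigma$-orbit of clusters, and a sheet $a\in\alpha$. Let $n$ be the length of the orbit of $\alpha$, and put $T(w)=w+2\pi in$.

We have $Tf_aT^{-1}=f_{\sigma^{-n}a}$ and $\sigma^{-n}a\in\alpha$. Lemma 9 gives $g_\alpha$ commuting with $T$, with $g_\alpha-f_a=O(\rho_{q^+})$. In particular $g_\alpha-\mathrm{id}=O(\rho_q)$. Proposition 8 gives an isotopy $g_{\alpha,t}$ from the identity to $g_\alpha$. Transport it along the orbit by
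$$g_{\sigma^j\alpha,t}(w)=g_{\alpha,t}(w+2\pi ij)-2\pi ij. \tag{9}$$
This is well defined because $g_{\alpha,t}$ commutes with $T$.

For every cluster $\alpha$ and every $a\in\alpha$, put $g_a=g_\alpha=g_{\alpha,1}$. The differences $g_a-g_b$ vanish within a cluster and are $O(\rho_q)$ between clusters. So $g\in\mathcal G_l$. Also $g_a-f_a=O(\rho_{q^+})$ for all $a$, so $g^{-1}f\in\mathcal G_{l+1}$.

**Step 2: an ambient map supported in tubes.** Let $z_\alpha$ be the sum of the terms of exponent $<q^+$ in $y_a$, for any $a\in\alpha$. Parametrize a tube around it by
$$(\alpha,w,\zeta)\longmapsto\big(e^w,\ z_\alpha(w)+|e^w|^q\zeta\big),\qquad|\zeta|\le\delta.$$
For distinct clusters, $|z_\alpha-z_\beta|\gtrsim|x|^q$. So for small $\delta$, the only identifications are those generated by $(\alpha,w+2\pi i,\zeta)\sim(\sigma\alpha,w,\zeta)$.

Since $|dz_\alpha/dw|=O(|x|)$ and $q\ge1$, the Euclidean length element in the tubes is comparable to
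$$|x|\,|dw|+|x|^q|d\zeta|. \tag{10}$$

Choose a Lipschitz function $\chi:[0,\delta]\to[0,1]$ with $\chi=1$ on $[0,\delta/2]$ and $\chi(\delta)=0$. Define
$$\Psi(\alpha,w,\zeta)=\big(\alpha,\ g_{\alpha,\chi(|\zeta|)}(w),\ \zeta\big)$$
in the tubes, and $\Psi=\mathrm{id}$ outside them. By (9), this is a well-defined homeomorphism germ.

The map $\Psi$ changes $|x|$ by a bounded factor. The differential of its $w$-component is $O(|dw|+\rho_q|d\zeta|)$. Since $|x|\rho_q=|x|^q$, (10) shows that $\Psi$ is uniformly locally Lipschitz away from $0$. The same argument applies to its inverse. So $\Psi$ is an ambient germ.

If $q^+=\infty$, the clusters are single sheets and $z_\alpha=y_a$. Then $\Psi$ extends $g_*$, and we are done. Assume from now on that $q^+<\infty$.

**Step 3: correcting the fibres.** The sheet $a\in\alpha$ is the graph of
$$\zeta_a(w)=|e^w|^{-q}(y_a(w)-z_\alpha(w)).$$
The Puiseux expansions give two estimates.

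* The function $\zeta_a$ and its first two derivatives are $O(|x|^{q^+-q})$.
* For $a\ne b$ in one cluster, $|\zeta_a-\zeta_b|\asymp|x|^{q(a,b)-q}$, and the derivative of $\zeta_a-\zeta_b$ is $O(|x|^{q(a,b)-q})$.

In particular, near $0$ the curve lies in $|\zeta|<\delta/2$.

The function $v_\alpha=g_\alpha^{-1}-\mathrm{id}$ is bounded and Lipschitz, and $v_\alpha(w+2\pi i)=v_{\sigma\alpha}(w)$. Put
$$u^t_a(w)=z_\alpha(w)+|e^w|^q\,\zeta_a\big(w+t\,v_\alpha(w)\big),\qquad0\le t\le1.$$
Then $u^0_a=y_a$ and $\Psi(P_a(g_\alpha^{-1}(w)))=(e^w,u_a^1(w))$.

By the two estimates, $u^t$ and $\partial_tu^t$ are systems of uniformly bounded norm. Moreover $|u^t_a-u^t_b|\asymp|x|^{q(a,b)}$ uniformly in $t$. Within a cluster, this is the second estimate. Between clusters $\alpha\neq\beta$, it holds because $z_\alpha-z_\beta$ has order $q(a,b)$ and the other terms are $O(|x|^{q^+})$.

Lemma 2(a) gives an ambient germ $\Theta$ with $\Theta(e^w,u^1_a(w))=P_a(w)$. Then $\Theta\Psi(P_a(w))=P_a(g_\alpha(w))$. So $\Theta\Psi$ extends $g_*$. ∎

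**Corollary 11.** *If all $\varepsilon_j=1$ and all $\theta_j$ are bounded, then $\varphi$ extends to $\mathbb C^2$.*

*Proof.* By Proposition 3 and (4), $\varphi=\tau_*f_*$ with $f\in\mathcal G$ and $\tau\sigma=\sigma'\tau$. Apply Lemma 2(b) and Proposition 10. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Necessity was proved in §3. Assume (O) and (R).

A node is analytically isomorphic to $xy=0$, and $(x,y)\mapsto(x,\bar y)$ reverses exactly one of its branches. Using this map and complex conjugation, we may assume that all signs are $+1$.

Choose Lipschitz representatives of the $\theta_j$, taking them all equal if $m\ge3$. Proposition 5 gives a self-map $S$ of $C$ with these rotation functions that extends to $\mathbb C^2$. The map $\varphi S^{-1}$ has bounded rotation functions, so it extends by Corollary 11. Hence $\varphi$ extends. ∎

**Proof of Theorem B.** First let $C,C'$ be plane curves.

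Suppose that $\varepsilon_j=-1$. Let $J$ be complex conjugation in unitary coordinates having $L'_j$ as an axis. Then $J\in SO(4)$. Apply Lemma 4 to $C'$, using a smooth path from $J$ to $I$. We get an ambient germ of $\mathbb C^2\times\mathbb R$ that equals $J$ on $C'_j$ and is the identity on the rest of $C'$. It maps $C'$ to a complex plane curve with the same tangent lines. Composing $\varphi$ with it changes only the sign $\varepsilon_j$.

We may therefore assume that all signs are $+1$. Write $\varphi=(\varphi S^{-1})S$, where $S$ is given by Proposition 5 and has the same rotation functions as $\varphi$. Then $S$ extends to $\mathbb C^2\times\mathbb R$, and so does $\varphi S^{-1}$ by Corollary 11.

Now let $C,C'\subset\mathbb C^N$ with $N\ge3$. By Teissier's theorem, after a linear change of coordinates $C$ is the graph of a Lipschitz map $v$ over a plane curve. Extend $v$ to a Lipschitz map $\mathbb C^2\to\mathbb C^{N-2}$. As in [BFJ], the bilipschitz shear $(p,z)\mapsto(p,z-v(p))$ carries $C$ onto that plane curve.

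Do the same for $C'$. Extend the resulting map of plane curves to $\mathbb C^2\times\mathbb R$, and take the product with the identity of $\mathbb R^{2N-5}$. ∎

For Corollary C we need one more construction.

**Lemma 12.** *Every choice of signs $\varepsilon_1,\dots,\varepsilon_m$ is realized by a bilipschitz self-map of $C$ preserving each branch.*

*Proof.* We first choose representatives $a_1,a_2,\dots$ of the $\sigma$-orbits such that
$$q(a_i,a_j)\ge q(a_i,\sigma^ka_j)\quad\text{for all }i,j,k.$$
Inductively, choose $a_j$ in its orbit and $h<j$ so that $q(a_h,a_j)$ is as large as possible. Let $i<j$ and $q=q(a_i,\sigma^ka_j)$. Then $q\le q(a_h,a_j)$, so the ultrametric inequality gives $q(a_i,\sigma^ka_h)\ge q$. By induction $q(a_i,a_h)\ge q$, and hence $q(a_i,a_j)\ge q$, as required.

It follows that
$$q(a_i,\sigma^ka_j)=\min\{q(a_i,a_j),\ q(a_j,\sigma^ka_j)\},$$
which is an even function of $k$. So the involution $\iota(\sigma^ka_j)=\sigma^{-k}a_j$ preserves contact, and $\iota\sigma=\sigma^{-1}\iota$.

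Thus $P_a(w)\mapsto P_{\iota a}(\bar w)$ is well defined. It is bilipschitz by (1), and it reverses the orientation of each branch. By (2), we may use it on any chosen $C_j$ and use the identity on the others. ∎

**Proof of Corollary C.**

1. Conditions (O) and (R) hold automatically if $m=1$ or $C$ is a node. Otherwise, Lemma 12 gives a self-map violating (O).
2. A subanalytic map sends an analytic arc to a subanalytic arc, which has a limiting direction at $0$. So each $\theta_j$ is bounded.
3. The rotation functions define a homomorphism from the group to $\Lambda^m$. It is surjective by Proposition 5. By Theorem A, every element extends if $m\le2$. If $m\ge3$, the elements that extend form the preimage of the diagonal. ∎

Finally, suppose only that $C$ and $C'$ are outer bilipschitz equivalent. By Lemma 12, there is an orientation-preserving equivalence. Proposition 3 and Lemma 2(b) then give a map $\tau_*:C\to C'$ that is holomorphic away from $0$ and extends to $\mathbb C^2$. This recovers the implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(4) of [NP, Theorem 1.1] with a single map.
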